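\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}

\begin{document}
\title[Explosion of decay-surge and Hawkes processes]{On the explosion of decay-surge processes and of nonlinear Hawkes networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when populations fed by self-excited random surges undergo infinitely many surges in finite time. The main result is a necessary and sufficient condition for the explosion of a finite network of nonlinear marked Hawkes processes. The rate functions are nondecreasing and may grow at any speed, the surge sizes need no moments, and surges may take effect gradually or after random delays. The condition says that infinity lies at finite distance for a deterministic distance built from truncated means. For nondecreasing responses, this distance also gives the mean crossing time of every level, up to constants which depend only on the size of the network. Several integral tests follow. For Markovian decay-surge processes with a separable kernel and a nonlinear flow, we give an explicit test which separates explosion from transience.

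\textbf{AMS Classification 2020:} 60G55, 60J76, 92D25.
\end{abstract}
\maketitle

\section{Introduction}

In a decay-surge model, a population loses mass continuously and receives random amounts of new mass at random times. When surges become more frequent as the population grows, they may accumulate in finite time. The process then explodes, and it is not even defined for all times. The question arises for populations with immigration, and also for spiking neurons, where exponential rate functions are commonly fitted to data and runaway activity is a known difficulty; see Gerhard, Deger and Truccolo (2017).

Goncalves, Huillet and L\"ocherbach (2020) study the Markov process with generator
\begin{equation}\label{eq:gen}
\mathcal Gu(x)=-\alpha(x)u'(x)+\frac{\beta(x)}{k(x)}\int_x^\infty k(y)u'(y)\,dy .
\end{equation}
Here $\alpha$ is the decay speed, $\beta$ is the surge rate, and a surge from $x$ lands above $y\ge x$ with probability $k(y)/k(x)$. They characterize recurrence through an explicit scale function. When this function is bounded at infinity, they show that the process is either explosive or transient, without deciding which. Their last section turns to Hawkes and shot-noise processes. In these models each surge leaves its own trace, the traces are added, and the Markov property is in general lost.

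For nonlinear Hawkes processes, explosion is usually excluded by assuming Lipschitz rates, as in Br\'emaud and Massouli\'e (1996) and Delattre, Fournier and Hoffmann (2016). Bielecki et al (2026) give sufficient conditions for explosion and for non-explosion when the rate is exponential. Sharp results exist in three neighbouring situations. The first is that of scalar Markov processes; see Kersting and Klebaner (1995), Pakes (2007), and the truncated-mean test of Erickson and Maller (2005). The second is that of branching processes, which correspond to linear rates; see Vatutin (1987), Amini et al (2013), Komj\'athy (2016) and Alsmeyer et al (2025). The third is that of deterministic Volterra equations; see Mydlarczyk (1994). We know of no necessary and sufficient condition for Hawkes processes beyond the cases which reduce to a scalar Markov process or to a branching process.

In its one-dimensional version, our main model is
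$$X_t=g(t)+\sum_{n:\,S_n\le t}f_n(t-S_n),$$
where the surge times $S_n$ occur at rate $\beta(X_{t-})$ and the responses $f_n$ are independent copies of a random function $f$. The usual marked Hawkes process has $f(t)=Yh(t)$. We suppose that $\beta$ is positive and nondecreasing, and that $f$ is nonnegative and nondecreasing up to a constant factor on some initial time interval. After that interval, $f$ may decay or change sign in any way. We prove the following.

\begin{enumerate}
\item[1.] The process {\bf explodes} with positive probability {\bf if and only if} there are levels $y_n>0$ and durations $d_n>0$ such that
$$\sum_n d_n<\infty\qquad\mbox{and}\qquad \beta(y_n)\int_0^{d_n}\EE\big[f(s)\wedge y_{n+1}\big]\,ds\ \ge\ y_{n+1}\quad\mbox{for all }n .$$
The same criterion holds for every finite network (Theorem \ref{th:main}). No convexity or regular variation is required of $\beta$, and no moment is required of $f$.

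\item[2.] For $m$ populations with nondecreasing responses, let $\rho(x)$ be the least total duration of such steps needed to go from $0$ to $x$. The {\bf crossing time} $T(x)$ of level $x$ satisfies
$$\frac{\rho(x)}{256\,m^2}\le \EE\, T(x)\le 4\rho(x),$$
whatever the rates and the responses (Theorem \ref{th:hit}).

\item[3.] In one dimension the criterion reduces to an {\bf integral test} when the responses rise at most polynomially, for any rate and any surge sizes (Corollary \ref{cor:int}). A second test covers arbitrarily flat kernels, for polynomial or faster rates and integrable marks (Corollary \ref{cor:flat}).

\item[4.] The {\bf Markov process} \eqref{eq:gen} explodes, and then does so almost surely, if and only if
\begin{equation}\label{eq:I}
I:=\int_1^\infty \frac{|k'(x)|}{k(x)^2}\,e^{-G(x)}\int_1^x\frac{k(y)e^{G(y)}}{\alpha(y)}\,dy\,dx<\infty,
\quad G(x):=\int_1^x\frac{1+\beta(y)}{\alpha(y)}\,dy
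\end{equation}
(Theorem \ref{th:markov}). Here neither $\alpha$ nor $\beta$ has to be monotone.
\end{enumerate}

The main difficulty is the lower bound in item 2. Surges of all ages contribute to the crossing of a level, and exceptionally large surges offer shortcuts at every scale. Instead of ruling out these shortcuts, we bound the total time that they save, by a first moment computation over dyadic layers of the driving noise.

The hypothesis on $f$ excludes kernels which are singular at $0$, immediate inhibition, and arbitrarily fast decay. Example \ref{ex:spike} shows that it cannot simply be dropped. For \eqref{eq:gen}, item 4 allows any decay speed, but it relies on the separable form of the kernel.

\medskip
{\bf Organization of the paper.} Section 2 defines the two models and gives some first properties. Section 3 treats the Markov model and is independent of the sequel. Section 4 contains the estimates on crossing times, from which Section 5 derives the main theorem. Section 6 is devoted to explicit tests and examples.

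\section{The models and some first results}

In both models, $S_1<S_2<\dots$ are the successive surge times and $\zeta=\lim_n S_n$ is the explosion time.

\subsection{The Markov model}
We suppose that $\alpha$ is continuous and positive on $(0,\infty)$, and that $\beta$ and $k$ are continuous and positive on $[0,\infty)$. The function $k$ is nonincreasing, is $C^1$ on $(0,\infty)$, and satisfies $k(\infty)=0$. Between surges the process follows the flow $\dot x_t=-\alpha(x_t)$, stopped at $0$. We write $\gamma=\beta/\alpha$ and $\kappa=-k'/k$.

\subsection{Networks with memory}
There are $m$ populations. For each $1\le i\le m$ we are given:
\begin{enumerate}
\item[1.] a nondecreasing, right-continuous rate function $\beta_i:\mathbb R\to(0,\infty)$;
\item[2.] the law $P_i$ of a random vector $(f_{i1},\dots,f_{im})$ of c\`adl\`ag functions from $[0,\infty)$ to $\mathbb R$, where $f_{ij}(t)$ is the effect on population $j$ of a surge of population $i$ of age $t$;
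\item[3.] a deterministic c\`adl\`ag input $g_i$, which represents the initial condition.
\end{enumerate}
We use the Poisson embedding, as in Br\'emaud and Massouli\'e (1996). Let $M_1,\dots,M_m$ be independent Poisson measures with atoms $(s,z,f)$, where $s,z>0$, and with intensities $ds\,dz\,P_i(df)$. They generate a filtration $(\mathcal F_t)$, augmented as usual. An atom of $M_i$ is {\it accepted} as a surge if $z\le\beta_i(X^i_{s-})$, where
\begin{equation}\label{eq:X}
X^j_t=g_j(t)+\sum_{i=1}^m\ \sum_{\substack{(s,z,f)\in M_i\\ \text{accepted},\ s\le t}}f_{ij}(t-s).
\end{equation}
This defines $X$ on $[0,\zeta)$, one surge after another. The process is bounded on $[0,t]$ for each $t<\zeta$. If $\zeta<\infty$, then almost surely $\max_iX^i$ is unbounded above on $[0,\zeta)$, because bounded rates produce finitely many surges in finite time.

\begin{ass}\label{as}
There are constants $\delta>0$ and $c\in(0,1]$ such that almost surely, for all $i,j$,
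$$0\le c\,f_{ij}(s)\le f_{ij}(t)\qquad\mbox{whenever }0\le s\le t\le\delta .$$
\end{ass}

\begin{example}
Let $Y\ge0$ and $D\ge 0$ be arbitrary random variables. Assumption \ref{as} holds for $f(t)=Yh(t)$ if $h(0)>0$, or if $h$ is nonnegative and nondecreasing near $0$. This covers exponential and Erlang kernels, and the kernels $(1+t)^{-p}$. It also holds for the delayed response $Ye^{-(t-D)}\mathbf 1_{\{t\ge D\}}$, and for the nonlinear shot noise $f(t)=x_t(Y)$ when $\alpha(x)/x$ is bounded.
\end{example}

The following coupling is standard; see for instance Karabash (2012).

\begin{lemma}\label{lem:comp}
Let two networks be driven by the same Poisson measures. Suppose that $\beta_i'\le\beta_i$, and that $g_i'\le g_i$, $f'_{ij}\le f_{ij}$ and $f_{ij}\ge0$ on $[0,\delta]$. Then $\zeta'\le\delta$ implies $\zeta\le\delta$.
\end{lemma}

\begin{proof}
Suppose $\zeta>\delta$. If all atoms accepted by $X'$ before a time $s\le\delta$ were accepted by $X$, then $X'_{s-}\le X_{s-}$ in every component. By induction, every atom accepted by $X'$ in $[0,\delta]$ is accepted by $X$. There are finitely many of them.
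\end{proof}

A constant input $A$ is the same as a zero input with rates $\beta_i(A+\cdot)$.

\subsection{Staircases}
For $d\ge 0$ and $y>0$, put
$$\Psi_{ij}(d,y)=\int_0^d\EE\Big[1\wedge\frac{f_{ij}^+(s)}{y}\Big]ds .$$
This function is jointly continuous and nonincreasing in $y$, and it tends to $0$ as $y\to\infty$. It satisfies $\Psi_{ij}(d,y)\le d$ and $\Psi_{ij}(d,2y)\ge\frac12\Psi_{ij}(d,y)$.

A {\bf staircase} is a finite or infinite sequence of populations $i_n$, levels $y_n$ and durations $d_n>0$, with $y_0\ge0$ and $y_n>0$ for $n\ge1$, such that each step satisfies
\begin{equation}\label{eq:step}
\beta_{i_n}(y_n)\,\Psi_{i_ni_{n+1}}(d_n,y_{n+1})\ge1 .
\end{equation}
Its {\bf length} is $\sum_nd_n$. The criterion of this paper is the following.

\medskip
{\bf Condition (S):} there exists an infinite staircase of finite length.
\medskip

Along such a staircase $\beta_{i_n}(y_n)\ge1/d_n$, so that $y_n\to\infty$. Series of step durations have been used for deterministic Volterra equations, see Mydlarczyk and Okrasi\'nski (2003), and for branching processes, see Amini et al (2013).

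Under Assumption \ref{as}, the function $F_{ij}(t)=\sup_{s\le t\wedge\delta}f_{ij}(s)$ is c\`adl\`ag and nondecreasing, and $cF_{ij}\le f_{ij}\le F_{ij}$ on $[0,\delta]$.

\begin{lemma}\label{lem:rob}
Under Assumption \ref{as}, Condition (S) is unchanged if
\begin{enumerate}
\item[(i)] the constant $1$ in \eqref{eq:step} is replaced by any positive constant;
\item[(ii)] $f$ is replaced by $F$ or by $cF$;
\item[(iii)] each $\beta_i$ is replaced by $\beta_i(A+\cdot)$, where $A\in\mathbb R$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may always discard finitely many initial steps. A change of variables gives
\begin{equation}\label{eq:dil}
\Psi_{ij}(\lambda d,y)\ge c\lambda\,\Psi_{ij}(d,y)\qquad\mbox{for }\lambda\ge1,\ \lambda d\le\delta .
\end{equation}
Multiplying all durations by a constant therefore proves (i). For $d\le\delta$, the functions $\Psi_{ij}$ associated with $f$, $F$ and $cF$ are within a factor $c$ of each other, so (ii) follows from (i). For (iii), double all the levels. We have $\beta_{i_n}(A+2y_n)\ge\beta_{i_n}(y_n)$ for large $n$, and $\Psi$ loses at most a factor $2$, so (i) applies again. The converse follows on changing $A$ into $-A$.
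\end{proof}

\section{Record times and explosion in the separable case}

\begin{theorem}\label{th:markov}
Consider the Markov model, started from any point, and let $I$ be given by \eqref{eq:I}. If $I<\infty$, then $\zeta<\infty$ almost surely. If $I=\infty$, then $\zeta=\infty$ almost surely.
\end{theorem}

\begin{proof}
Let $T_x=\inf\{t:X_t>x\}$. While the process is in $[0,x]$, it jumps above $x$ at a rate which is bounded below, so $T_x<\infty$ almost surely. Since $\beta$ is locally bounded, $T_x\uparrow\zeta$ as $x\to\infty$. By separability, when $X_0\le x$ the position $X_{T_x}$ is independent of $T_x$, and it exceeds $y\ge x$ with probability $k(y)/k(x)$. We study the Laplace transform of the first record time,
$$L(x)=\EE_xe^{-T_x},\qquad w(x)=1-L(x).$$

{\bf Step 1: a Riccati equation.} Fix $x>0$. For small $\eta>0$ put $\ell(y)=\EE_ye^{-T_{x+\eta}}$. The terms $O(\eta)$ below are locally uniform in $x$. The strong Markov property at $T_x$ gives, for $x_0\le x$,
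\begin{equation}\label{eq:over}
\ell(x_0)=\EE_{x_0}\big[e^{-T_x}\big]\Big(1-\int_x^{x+\eta}(1-\ell(y))\frac{|k'(y)|}{k(x)}\,dy\Big).
\end{equation}
In particular $\ell(x)=L(x)+O(\eta)$. From $y\in[x,x+\eta]$, the process flows down to $x$ in time $O(\eta)$, except on an event of probability $O(\eta)$. Hence $\ell(y)=L(x)+O(\eta)$ on this interval. It follows that $L$ is locally Lipschitz, and that \eqref{eq:over} becomes
\begin{equation}\label{eq:over2}
\EE_{x_0}e^{-T_{x+\eta}}=\EE_{x_0}\big[e^{-T_x}\big]\big(1-\kappa(x)w(x)\eta+o(\eta)\big).
\end{equation}
Starting from $x+\eta$, a surge occurs before the flow reaches $x$ with probability $\gamma(x)\eta+o(\eta)$. It then lands above $x+\eta$ with probability $1-O(\eta)$. Otherwise $x$ is reached at time $\eta/\alpha(x)+o(\eta)$. Using \eqref{eq:over2} with $x_0=x$, and evaluating all coefficients at $x$, we get
$$L(x+\eta)=\gamma\eta+\big(1-\gamma\eta-\eta/\alpha\big)\,L(x)\,(1-\kappa w\eta)+o(\eta).$$
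Thus $w$ is $C^1$ on $(0,\infty)$ and
\begin{equation}\label{eq:ric}
w'=\frac1\alpha+\Big(\kappa-\gamma-\frac1\alpha-\kappa w\Big)w .
\end{equation}

{\bf Step 2: a zero-one law.} Put $J(x)=\int_1^x\kappa(y) w(y)\,dy$. For $x\ge x_0\vee1$, the function $u(x)=\EE_{x_0}e^{-T_x}$ is positive and locally Lipschitz, and $u'=-\kappa wu$ by \eqref{eq:over2}. The variables $T_x$ and $\zeta-T_x$ are independent, so
$$\EE_{x_0}e^{-(\zeta-T_x)}=u(\infty)/u(x)=e^{-(J(\infty)-J(x))}.$$
If $J(\infty)=\infty$, then $\zeta=\infty$ almost surely. If $J(\infty)<\infty$, the right-hand side is a lower bound for $\PP_{x_0}(\zeta<\infty)$, and it tends to $1$ as $x\to\infty$.

{\bf Step 3: linearization.} Put $Q=ke^G$. Equation \eqref{eq:ric} reads $(e^JQw)'=e^JQ/\alpha$. Since $J$ is nondecreasing, for $x\ge1$ we obtain
$$e^{-J(x)}W(x)\le w(x)\le W(x),\qquad W(x):=\frac1{Q(x)}\Big(Q(1)w(1)+\int_1^x\frac{Q(y)}{\alpha(y)}\,dy\Big).$$
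Hence $J(\infty)<\infty$ if and only if $\int_1^\infty\kappa W<\infty$. For $x\ge2$, the constant $Q(1)w(1)$ is bounded by a fixed multiple of $\int_1^xQ/\alpha$. The last condition is therefore equivalent to $I<\infty$.
\end{proof}

\begin{remark}
Let $\Gamma(x)=\int_1^x\gamma$ and suppose $\Gamma(\infty)=\infty$. The scale function and the speed density of Goncalves et al (2020) are $s(x)=\int_1^x\gamma e^{-\Gamma}/k$ and $\pi=ke^\Gamma/\alpha$. Their undecided case is $s(\infty)<\infty$. In that case the process is now seen to be explosive if $I<\infty$, and transient without explosion if $I=\infty$.

The analogy with diffusions would suggest the test $\int^\infty(s(\infty)-s)\,\pi<\infty$, but this is not correct. The integrand is at least $1/\alpha$. For $\alpha(x)=x$, $\beta(x)=1+x^2$ and $k(x)=e^{-x}$, this integral therefore diverges, although $I<\infty$.
\end{remark}

\begin{example}
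Take the scale-free coefficients of Eliazar and Klafter (2006), namely $\alpha(x)=\alpha_1x^a$, $\beta(x)=\beta_1x^b$ and $k(x)=x^{-\nu}$ for $x\ge1$, with $b,\nu>0$. If $b>a-1$, the integrand of the outer integral in \eqref{eq:I} is of order $x^{-1-b}$, and the process explodes. If $b<a-1$, then $G$ is bounded and $I=\infty$. If $b=a-1$, then $e^{G(x)}$ is of order $x^{\beta_1/\alpha_1}$, and explosion occurs exactly when $\beta_1>\nu\alpha_1$.
\end{example}

\section{Staircases and crossing times}

In this section the network is {\bf monotone}. This means that $g=0$ and that every $f_{ij}$ is nonnegative and nondecreasing on $[0,\infty)$. Then each $X^i$ is nondecreasing, and we set $X^i_t=\infty$ for $t\ge\zeta$. Moreover $\Psi_{ij}(d,y)$ is convex in $d$ and vanishes at $d=0$.

For $y>0$, let $\rho_j(y)$ be the infimum of the lengths of the finite staircases which start at level $0$, in any population, and end at level $y$ in population $j$. Put $\rho_j(0)=0$. Each $\rho_j$ is nondecreasing, and appending a step shows that
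\begin{equation}\label{eq:tri}
\beta_i(y)\Psi_{ij}(d,y')\ge1\quad\Longrightarrow\quad\rho_j(y')\le\rho_i(y)+d .
\end{equation}
For $x>0$ define
$$\rho(x)=\min_j\rho_j(x)\in(0,\infty],\qquad T(x)=\inf\{t:\max_jX^j_t\ge x\}.$$
Almost surely, $T(x)<\zeta$ as soon as one of these two times is finite.

\begin{theorem}\label{th:hit}
For every monotone network and all $x,t>0$,
$$\EE\,T(x)\le4\rho(x)\qquad\mbox{and}\qquad\PP\big(T(x)\le t\big)\le\frac{128\,m^2\,t}{\rho(x)} .$$
In particular $\EE\,T(x)\ge\rho(x)/(256\,m^2)$.
\end{theorem}

\subsection{The upper bound}
The first inequality follows by applying the next lemma to the successive steps of a staircase.

\begin{lemma}\label{lem:step}
Suppose $\beta_i(y)\Psi_{ij}(d,y')\ge1$. Let $\sigma$ be a stopping time, and put $\sigma'=\inf\{t\ge\sigma:X^j_t\ge y'\}$. Then $\EE[\sigma'-\sigma\mid\mathcal F_\sigma]\le4d$ on the event $\{\sigma<\infty,\ X^i_\sigma\ge y\}$.
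\end{lemma}

\begin{proof}
Let $W_n$ be the sum of $f_{ij}(\sigma+nd-s)$ over the atoms of $M_i$ with $z\le\beta_i(y)$ and $\sigma+(n-1)d<s\le\sigma+nd$. All these atoms are accepted up to the explosion time, so $X^j_{\sigma+nd}\ge W_1+\dots+W_n$. The $W_n$ are i.i.d.\ and independent of $\mathcal F_\sigma$. Since $1-e^{-u}\ge0.63\,(1\wedge u)$ for $u\ge0$, Campbell's formula gives $\EE e^{-W_n/y'}\le e^{-0.63}$. Hence
$$\PP(\sigma'-\sigma>nd\mid\mathcal F_\sigma)\le\PP(W_1+\dots+W_n<y')\le1\wedge e^{1-0.63n}.$$
The sum of the right-hand side over $n\ge0$ is less than $4$.
\end{proof}

\subsection{The lower bound}
\begin{proof}[Proof of the second inequality of Theorem \ref{th:hit}]
Fix a finite $R\in(0,\rho(x)]$ and $\varepsilon\in(0,1/2]$, and write $T=T(x)$. We compare the process with a clock which covers the distance $\rho$ at speed $1/\varepsilon$, and we bound the lead that the process can take over this clock.

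{\bf Step 1: nodes and layers.} Put $y_{i,0}=0$ and, for $a\ge1$,
$$y_{i,a}=x\wedge\inf\{y\ge0:\beta_i(y)\ge2^a\beta_i(0)\}.$$
By right-continuity, $y_{i,a}>0$ for $a\ge1$. Let $A_i<\infty$ be the first $a$ such that $y_{i,a}=x$. Then $\beta_i(y_{i,a})\ge2^a\beta_i(0)$ for $a<A_i$.

A {\it node} is a pair $w=(i,a)$ with $0\le a\le A_i$. Its {\it position} and its {\it activation time} are
$$r_w=\rho_i(y_w)\wedge R,\qquad\tau_w=\inf\{t:X^i_t\ge y_w\}.$$
Thus $0=r_{i,0}\le r_{i,1}\le\dots\le r_{i,A_i}=R$, and $T=\min_i\tau_{i,A_i}$. For $a\ge1$ put $\Delta_{i,a}=r_{i,a}-r_{i,a-1}$.

For $1\le a<A_i$, the {\it layer} of $(i,a)$ is the set of atoms of $M_i$ with $2^a\beta_i(0)<z\le2^{a+1}\beta_i(0)$. The layer of $(i,0)$ is given by $0<z\le2\beta_i(0)$. We claim that almost surely
\begin{equation}\label{eq:claim}
\mbox{\it each atom accepted at a time $s\le T$ lies in a layer $w$ with $\tau_w<s$.}
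\end{equation}
Indeed, for a node $w=(i,a)$, the set of times $\{s>0:X^i_{s-}\ge y_w,\ s\le\tau_w\}$ is predictable and has at most one element. Almost surely it carries no atom. Now take an atom of $M_i$ accepted at a time $s\le T$, and let $a\le A_i$ be the largest index with $y_{i,a}\le X^i_{s-}$. Then $\tau_{i,a}<s\le T$, so $a<A_i$. Also $z\le\beta_i(X^i_{s-})<2^{a+1}\beta_i(0)$. The atom thus lies in the layer of some $(i,a')$ with $a'\le a$, which proves \eqref{eq:claim}.

{\bf Step 2: what a layer can contribute.} Let $w=(i,a)$ and $v=(j,n)$ be nodes with $r_w<r_v$. Then $a<A_i$ and $n\ge1$. Put $t_{wv}=\tau_w+\varepsilon(r_v-r_w)$ and
$$Z_{wv}=\sum\Big(1\wedge\frac{f_{ij}(t_{wv}-s)}{y_v}\Big).$$
The sum runs over all atoms of the layer of $w$ with $\tau_w<s\le t_{wv}$, accepted or not. It is $0$ if $\tau_w=\infty$. By the strong Markov property of $M_i$ at $\tau_w$,
$$\EE Z_{wv}\le2^{a+1}\beta_i(0)\,\Psi_{ij}\big(\varepsilon(r_v-r_w),y_v\big).$$
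Let $b=b(w,v)$ be the largest index such that $r_{i,b}\le(r_w+r_v)/2$. Then $a\le b<A_i$ and $r_{i,b}=\rho_i(y_{i,b})$. By \eqref{eq:tri}, we have $\beta_i(y_{i,b})\Psi_{ij}(d,y_v)<1$ for every $d<r_v-r_{i,b}$. Since $r_v-r_{i,b}\ge(r_v-r_w)/2$, continuity gives
$$2^b\beta_i(0)\,\Psi_{ij}\big((r_v-r_w)/2,\,y_v\big)\le1 .$$
By convexity in the first variable, we conclude that
\begin{equation}\label{eq:Z}
\EE Z_{wv}\le4\varepsilon\,2^{\,a-b(w,v)} .
\end{equation}

{\bf Step 3: a pathwise bound on the lead.} Define
$$U=\sum_{w,v:\ r_w<r_v}\min(\Delta_v,\,r_v-r_w)\,Z_{wv}.$$
We show that, almost surely on $\{T<\infty\}$,
\begin{equation}\label{eq:lead}
R-T/\varepsilon\le U .
\end{equation}
List the nodes with $\tau_v\le T$ by increasing activation time, breaking ties by increasing second index. Call $u_v=r_v-\tau_v/\varepsilon$ the {\it lead} of $v$. The nodes $(i,0)$ come first and have lead $0$. Some node $(i,A_i)$ in the list has lead $R-T/\varepsilon$. It is therefore enough to bound by $U$ the sum of the increments of the running maximum of the leads.

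Suppose that this maximum increases by $\chi>0$ at $v=(j,n)$. For every earlier node $w$,
\begin{equation}\label{eq:chi}
0<\chi\le u_v-u_w=r_v-r_w-(\tau_v-\tau_w)/\varepsilon\le r_v-r_w .
\end{equation}
The node $(j,n-1)$ is earlier than $v$, so $\chi\le\Delta_v$. Moreover, \eqref{eq:chi} shows that $r_w<r_v$ and $\tau_v<t_{wv}$ for every earlier $w$.

Since $\tau_v\le T<\zeta$, the value $X^j_{\tau_v}$ is given by the finite sum \eqref{eq:X}, and it is at least $y_v$. By \eqref{eq:claim}, each atom in this sum lies in the layer of an earlier node $w$, at a time in $(\tau_w,\tau_v]\subset(\tau_w,t_{wv}]$. The responses are nondecreasing and the map $u\mapsto1\wedge u$ is subadditive. Hence $\sum_{w\text{ earlier}}Z_{wv}\ge1$, and so
$$\chi\le\sum_{w\text{ earlier}}\chi\,Z_{wv}\le\sum_{w:\ r_w<r_v}\min(\Delta_v,\,r_v-r_w)\,Z_{wv}.$$
Summing over $v$ proves \eqref{eq:lead}.

{\bf Step 4: the mean lead.} Fix $w=(i,a)$, an index $b$ with $a\le b<A_i$, and a population $j$. Consider the nodes $v=(j,n)$ with $r_v>r_w$ and $b(w,v)=b$. They satisfy $r_v<r_w+2(r_{i,b+1}-r_w)$. The number $\min(\Delta_v,r_v-r_w)$ is the length of the interval $(r_{j,n-1},r_{j,n}]\cap(r_w,\infty)$, and these intervals are disjoint as $n$ varies. Their total length is thus at most $2(r_{i,b+1}-r_{i,a})$. Summing over $j$ and using \eqref{eq:Z}, we get
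\begin{align*}
\EE U&\le8m\varepsilon\sum_{i=1}^m\ \sum_{0\le a\le b<A_i}2^{a-b}\,(r_{i,b+1}-r_{i,a})\\
&\le8m\varepsilon\sum_{i=1}^m\sum_{q=0}^{A_i-1}\Delta_{i,q+1}\sum_{a\le q\le b}2^{a-b}\ \le\ 32\,m^2\varepsilon R ,
\end{align*}
because the innermost sum is at most $4$.

{\bf Conclusion.} By \eqref{eq:lead} and Markov's inequality,
$$\PP(T\le\varepsilon R/2)\le\PP(U\ge R/2)\le64\,m^2\varepsilon .$$
This is the bound $\PP(T\le t)\le128\,m^2t/R$ for $t\le R/4$. For larger $t$ the bound is trivial. Let $R\uparrow\rho(x)$. The lower bound on $\EE T$ follows by integrating $\PP(T>t)$.
\end{proof}

\subsection{From finite to infinite staircases}

\begin{lemma}\label{lem:comp2}
If a monotone network does not satisfy (S), then $\rho(x)\to\infty$ as $x\to\infty$, and $\zeta=\infty$ almost surely.
\end{lemma}

\begin{proof}
Suppose that $\rho(x)<L$ for all $x$. For each integer $p\ge 1$, choose a staircase from level $0$ to level $p$ of length at most $L$. Since $\Psi_{ij}(L,y)\to0$ as $y\to\infty$, induction on $n$ shows that the $n$-th levels of these staircases are bounded uniformly in $p$. In particular their numbers of steps tend to infinity.

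Along a diagonal subsequence, the $n$-th population, level and duration converge for each $n$, say to $(i_n,y_n,d_n)$, and $\sum_nd_n\le L$. The $\beta_i$ are upper semicontinuous, so $\beta_{i_n}(y_n)d_n\ge1$. Hence $d_n>0$ and $y_n\to\infty$. For large $n$ we have $y_{n+1}>0$, and \eqref{eq:step} passes to the limit. So (S) holds, which is a contradiction.

Finally, $\PP(\zeta\le t)\le\PP(T(x)\le t)$, and this tends to $0$ as $x\to\infty$ by Theorem \ref{th:hit}.
\end{proof}

\section{Explosion and non-explosion}

We return to general responses.

\begin{theorem}\label{th:main}
Suppose that Assumption \ref{as} holds. For any input $g$,
$$\PP(\zeta<\infty)>0\quad\Longleftrightarrow\quad\mbox{Condition (S) holds.}$$
If (S) holds, and if the responses and the input are nonnegative at all times, then $\zeta<\infty$ almost surely.
\end{theorem}

\begin{proof}
{\bf Case 1: (S) fails.} We prove by induction on $n$ that $\zeta>n\delta$ almost surely. This is clear for $n=0$. Assume it for $n$, and condition on $\mathcal F_{n\delta}$. On $[n\delta,(n+1)\delta]$, the input together with the responses of the finitely many earlier surges is bounded above by an $\mathcal F_{n\delta}$-measurable constant $A$. Consider the monotone network started at time $n\delta$, with responses $F_{ij}$ and rates $\beta_i(A+\cdot)$. It fails (S) by Lemma \ref{lem:rob}, so it does not explode by Lemma \ref{lem:comp2}. Lemma \ref{lem:comp} then gives $\zeta>(n+1)\delta$ almost surely.

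{\bf Case 2: (S) holds.} Choose $A$ such that all $g_i\ge-A$ on $[0,\delta]$. Let $\widetilde X$ be the monotone network with responses $cF_{ij}$ and rates $\beta_i(\cdot-A)$, and let $\widetilde\zeta$ be its explosion time. By Lemma \ref{lem:rob} it has an infinite staircase of finite length. After discarding initial steps, we may assume that this length is less than $\delta/8$.

We have $\Psi_{i_0i_1}(d_0,y_1)>0$, and population $i_0$ surges at rate at least $\beta_{i_0}(-A)>0$. Therefore $\widetilde X^{i_1}_{d_0}$ dominates a compound Poisson variable which is not almost surely zero. The event $B=\{\widetilde X^{i_1}_{d_0}\ge y_1\}$ thus has positive probability. Put
$$\sigma_1=d_0,\qquad \sigma_{n+1}=\inf\{t\ge\sigma_n:\widetilde X^{i_{n+1}}_t\ge y_{n+1}\}.$$
Since $y_n\to\infty$, we have $\widetilde\zeta\le\lim_n\sigma_n$. By Lemma \ref{lem:step},
$$\EE\big[\widetilde\zeta\mid B\big]\le d_0+4\sum_{n\ge1}d_n<\delta/2 .$$
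Hence $q:=\PP(\widetilde\zeta\le\delta)>0$, and $\PP(\zeta\le\delta)\ge q$ by Lemma \ref{lem:comp}.

If the responses and the input are nonnegative, the same comparison holds with $A=0$ on each interval $[n\delta,(n+1)\delta]$, whatever the past. Then $\PP(\zeta>n\delta)\le(1-q)^n$.
\end{proof}

\begin{remark}
Under Assumption \ref{as}, the possibility of explosion depends only on the one-dimensional laws of the variables $f_{ij}(s)$ for small $s$. It is not affected by the initial condition, by delayed inhibition, or by multiplying rates or responses by positive constants.
\end{remark}

\begin{remark}
The argument of Case 1 applies without Assumption \ref{as} if we put $F_{ij}(t)=\sup_{s\le t\wedge\delta}f^+_{ij}(s)$. So for arbitrary signed responses, there is no explosion when (S) fails for this $F$. In particular, for $m=1$ and $f=Yh$ with $Y\ge0$, explosion is decided for every c\`adl\`ag kernel $h$ which is monotone near $0$. Indeed, either Assumption \ref{as} holds, or $h\le0$ near $0$ and there is no explosion.
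\end{remark}

\begin{example}\label{ex:spike}
Theorem \ref{th:main} fails without Assumption \ref{as}. Let $m=1$ and $x_n=2^{n^2}$ for $n\ge1$. Take $\beta=x_1$ on $(-\infty,x_1)$ and $\beta=x_{n+1}$ on $[x_n,x_{n+1})$, and take $g=0$. With probability $2^{-n}$ a surge is of type $n$, and its response is then $x_n\mathbf 1_{[0,1/x_n)}$.

Since $\int_0^\infty\EE f(s)\,ds=1$, we have $\Psi(d,y)\le1/(2y)$ for small $d$. Short steps therefore cannot cross any level $x_n$, and (S) fails. However, a surge of type $n$ is followed within time $1/x_n$ by a surge of type $n+1$, or by explosion, except with probability at most $e^{-2^n}$. So the process explodes with positive probability.
\end{example}

\section{Explicit tests for Hawkes processes}

Assumption \ref{as} is in force throughout this section. Except in the last example we take $m=1$ and drop the indices. We say that the process explodes if $\PP(\zeta<\infty)>0$. The notation $u\asymp v$ means that $u/v$ is bounded away from $0$ and $\infty$.

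\subsection{Responses which rise at most polynomially}
Suppose that $\beta$ is unbounded, since otherwise there is no explosion. Put $\beta^{-1}(r)=\inf\{y\ge1:\beta(y)\ge r\}$ and
$$\theta(r)=\delta\wedge\inf\big\{d>0:\ r\,\Psi(d,\beta^{-1}(r))\ge1\big\}.$$
Informally, $\theta(r)$ is the time that surges arriving at rate $r$ need to build the level which sustains this rate.

\begin{corollary}\label{cor:int}
If $\int_1^\infty\theta(r)\,dr/r<\infty$, the process explodes. The converse holds if there is a constant $C\ge1$ such that almost surely $f(t)\le Cf(t/2)$ for all $t\le\delta$.
\end{corollary}

\begin{proof}
Suppose that the integral converges. Choose $r_n\in[2^n,2^{n+1}]$ with $\sum_n\theta(r_n)<\infty$. Put $y_n=\beta^{-1}(r_n)$ and $d_n=\theta(r_{n+1})$. For large $n$ we have $d_n<\delta$, and $\beta(y_n)\Psi(d_n,y_{n+1})\ge r_n/r_{n+1}\ge1/4$. So (S) holds by Lemma \ref{lem:rob}.

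Conversely, take an infinite staircase of finite length with $y_n\ge1$ and $d_n\le\delta$. Put $r_n=\beta(y_n)$. Since $r_n\to\infty$, every $r>r_0$ lies in some interval $(r_n,r_{n+1}]$, and then $\beta^{-1}(r)\le y_{n+1}$. The hypothesis gives $\Psi(d,y)\le2C\,\Psi(d/2,y)$ for $d\le\delta$. Let $q$ be the largest integer with $(2C)^q\le r/r_n$. Then
$$r\,\Psi(2^{-q}d_n,\beta^{-1}(r))\ge r_n\Psi(d_n,y_{n+1})\ge1 .$$
Hence $\theta(r)\le2^{-q}d_n\le2d_n(r_n/r)^\lambda$, where $\lambda=1/\log_2(2C)$. It follows that $\int_{r_0}^\infty\theta(r)\,dr/r\le(2/\lambda)\sum_nd_n<\infty$.
\end{proof}

\begin{example}\label{ex:erl}
Let $f=Yh$ with $h(t)\asymp t^p$ near $0$, where $p\ge0$. Suppose that $\PP(Y>y)\asymp y^{-\nu}$ at infinity with $0<\nu<1$, or that $0<\EE Y<\infty$, in which case we put $\nu=1$. Then $\Psi(d,y)\asymp d^{1+p\nu}y^{-\nu}$ for small $d$ and $y\ge1$. By Corollary \ref{cor:int} and Fubini's theorem, the process explodes if and only if
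$$\int_1^\infty\Big(\frac{y^\nu}{\beta(y)}\Big)^{1/(1+p\nu)}\frac{dy}y<\infty .$$
For $\nu=1$ this is the condition of Mydlarczyk (1994) for the blow-up of the corresponding deterministic equation. For $p=0$ and an arbitrary law of $Y$, Corollary \ref{cor:int} reads $\int^\infty\beta(y)^{-1}\,d\big(y/\EE[Y\wedge y]\big)<\infty$, in agreement with Erickson and Maller (2005).
\end{example}

\subsection{Flat kernels}
Suppose that $\beta(y)\ge y^{1+\eta}$ for all $y\ge z_0$, where $\eta>0$ and $z_0\ge2$. Put
$$z_{n+1}=\beta(z_n),\qquad \beta^*(z)=\min\{n\ge0:z_n\ge z\},\qquad \beta^*(\infty)=\infty .$$

\begin{corollary}\label{cor:flat}
Let $f=Yh$ with $Y\ge0$ and $0<\EE Y<\infty$. The process explodes if and only if
$$\int_0^\delta\beta^*\big(1/h(t)\big)\,dt<\infty .$$
\end{corollary}

This is a nonlinear counterpart of the min-summability criterion of Amini et al (2013). The interlaced sequence in the proof is borrowed from their work.

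\begin{proof}
Replacing $h$ by its running maximum changes the integrand by a bounded amount, and it does not affect (S). So let $h$ be nondecreasing. If $h(\delta)=0$, both conditions fail. Otherwise there are constants $c_1,c_2>0$ such that, for $y\ge1$ and $d\le\delta$,
$$c_1\,d\,h(d/2)/y\ \le\ \Psi(d,y)\ \le\ c_2\,d\,h(d)/y .$$
The integral equals $\sum_{n\ge0}t_n$, where $t_n$ is the length of the interval $\{t\le\delta:h(t)<1/z_n\}$.

Suppose (S). We may assume that $y_n\ge1$, $d_n\le\delta$ and $c_2d_n(1+h(\delta))\le1$ for all $n$. Then \eqref{eq:step} gives $y_{n+1}\le\beta(y_n)$ and $h(d_n)\ge1/\beta(y_n)$. Choose $q$ with $y_0\le z_q$. By induction $y_n\le z_{q+n}$, so $t_{q+n+1}\le d_n$. The series converges.

Conversely, suppose $\sum_nt_n<\infty$. Put $\sigma=(1+\eta)^{-1/2}$, $y_0=z_0$ and $y_{n+1}=\beta(y_n)^\sigma$. Then $y_{n+1}\ge y_n^{1/\sigma}$. Consequently $y_{n+2}\ge\beta(y_n)$ and $y_{2n}\ge z_n$. Fix $q$ with $\sigma^{-q}(1/\sigma-1)\ge2$. For $n\ge q$ put $l=\lfloor(n+1-q)/2\rfloor$. We have
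$$\beta(y_n)/y_{n+1}=y_{n+1}^{1/\sigma-1}\ge y_{n+1-q}^2\ge z_l^2 .$$
The durations $d_n=2(t_l+2^{-l})$ are summable, and $h(d_n/2)\ge1/z_l$ for large $n$. Hence $\beta(y_n)\Psi(d_n,y_{n+1})\ge c_12^{-l}z_l$, which tends to infinity. So (S) holds.
\end{proof}

\begin{example}
If $\beta(y)\asymp y^b$ at infinity with $b>1$, the process explodes if and only if
$$\int_0^\delta\log\log\big(3+1/h(t)\big)\,dt<\infty ,$$
whatever the value of $b$. For $h(t)=\exp(-\exp(t^{-a}))$ with $a>0$, this means $a<1$. For the loglinear model $\beta(y)=e^y$, the condition is $\int_0^\delta\log^*(1/h(t))\,dt<\infty$. Here $\log^*z$ is the number of times that the logarithm must be applied to $z$ to bring it below $1$.
\end{example}

\subsection{Networks with power laws}

\begin{example}
Let $\beta_i(y)\asymp y^{b_i}$ at infinity, with $b_i>0$. Suppose that each $f_{ij}$ either vanishes on $[0,\delta]$, or is as in Example \ref{ex:erl} with exponents $p_{ij}$ and $\nu_{ij}$. In the second case we draw an edge $i\to j$ of weight $b_i/\nu_{ij}$. Then the network explodes if and only if the product of the weights along some directed cycle exceeds $1$.

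Indeed, by Lemma \ref{lem:rob} we may replace the condition for a step along $i\to j$ by
$$y_{n+1}^{\nu_{ij}}\le d_n^{\,1+p_{ij}\nu_{ij}}\,y_n^{b_i}.$$
If some cycle has product larger than $1$, run around it with $d_n=2^{-n}$, with equality at each step, starting from a large $y_0$. Each turn multiplies $\log y_n$ by that product and subtracts $O(n)$, so $y_n\to\infty$ and (S) holds. If no cycle has product larger than $1$, the products of the weights along all paths are bounded. Since $\log y_{n+1}\le(b_i/\nu_{ij})\log y_n$ for $d_n\le1$, the levels stay bounded and (S) fails.
\end{example}

\end{document}
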